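\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb,times,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem*{CN}{Combinatorial Nullstellensatz}
\newtheorem*{models}{Logarithmic Forms on Arrangements}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Legitimate Colorings of Projective Planes with Six Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A coloring of the points of a finite projective plane is legitimate if each line can be recognized from the number of points of each color that it contains. In 1989, Alon and F\"uredi proved that every large plane requires at least five colors and that eight suffice. We prove that six suffice, so that the minimum is either five or six. The proof first uses a round of random, state-dependent recoloring to produce a five-coloring with fewer indistinguishable pairs of lines than an independent coloring has. It then separates all of these pairs at once by splitting one color class in two.
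\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\mathcal{P}$ be a projective plane of order $n$. Thus, $\mathcal{P}$ has $N=n^2+n+1$ points and $N$ lines, each line has $n+1$ points, two lines share exactly one point, and two points lie on exactly one line. Given a coloring of the points with $c$ colors, the \emph{type} of a line is the vector whose $i$-th entry counts its points of color $i$. We will call an unordered pair of distinct lines of the same type a \emph{collision}. A coloring without collisions is \emph{legitimate}, and $\chi(\mathcal{P})$ denotes the least number of colors in a legitimate coloring.

In response to a question of Rosa, Alon and F\"uredi showed that $\chi(\mathcal{P})$ is bounded by an absolute constant and confined it to four values. To our knowledge, their bounds are still the best in the literature.

\begin{theorem}[Alon--F\"uredi~\cite{AF89}]\label{thm:AF}
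For all sufficiently large $n$, every projective plane $\mathcal{P}$ of order $n$ satisfies $5\le\chi(\mathcal{P})\le 8$.
\end{theorem}

To get a feel for these numbers, consider coloring the points independently. Each color count fluctuates by about $\sqrt n$, so two given lines collide with probability of order $n^{-(c-1)/2}$. With eight colors we expect only about $\sqrt n$ collisions. With six colors we expect about $n^{3/2}$, and it is far from clear how to remove them. Changing the color of a single point changes the types of $n+1$ lines, and so we should expect it to create about $\sqrt n$ new collisions.

In this work we show that six colors suffice nevertheless, in every large plane, Desarguesian or not. We do not decide whether five colors suffice, and this is now the only case left.

Our coloring is built in two stages:
\begin{itemize}
\item We find a coloring with \emph{five} colors in which some color class has more than twice as many points as there are collisions. \hfill(Theorem~\ref{thm:five})
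\item We give a sixth color to part of that class so as to resolve \emph{every} collision. \hfill(Lemma~\ref{lem:hall})
\end{itemize}
We discuss the second stage first, since it dictates what we need from the first.

\subsection{Resolving All Collisions at Once}

Splitting a color class $S$ cannot create a collision, because the old type of a line is determined by its new type. If $z\in\{0,1\}^S$ indicates the points that receive the new color, then an existing collision survives exactly when $z$ lies on a certain hyperplane. We therefore need a vertex of the cube that avoids a given family of hyperplanes, one per collision.

Coverings of the cube by hyperplanes have a long history, see e.g.~\cite{AF93}, in which half the dimension recurs as a threshold. Linial and Radhakrishnan~\cite{LR} observed that $\{0,1\}^{2r}$ is covered by the $r$ hyperplanes $z_{2i-1}=z_{2i}$ together with $\sum_i z_i=r$. Conversely, Ivanisvili, Klein and Vershynin~\cite{IKV} proved that a cover needs at least half as many hyperplanes as there are variables if every hyperplane involves every variable. Sauermann and Xu~\cite{SX} proved the same under a weaker non-degeneracy assumption. Our hyperplanes each involve a vanishing fraction of the variables, so we use instead a Hall-type condition with the same factor of two. We prove that it suffices by the method of Esnault, Schechtman and Viehweg~\cite{ESV} for the cohomology of hyperplane arrangements.

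\subsection{Beyond Independent Colorings}

Suppose that each point, independently, is placed in $S$ with probability $\gamma$ and otherwise receives one of four other colors uniformly. By the local limit theorem, the ratio of the expected number of collisions to the expected size of $S$ tends to
\[
\frac{1}{2\pi^2\gamma^{3/2}(1-\gamma)^2}\enspace .
\]
The minimum of this expression is $0.552\ldots$, attained at $\gamma=3/7$. We need a ratio below $1/2$.

One cannot gain the missing ten percent by increasing the variance of the types, since the covariance of the type of a random line is determined by the sizes of the color classes. What we can change is the \emph{shape} of the distribution. Collisions are governed by the $L^2$ norm of its density, and the Gaussian does not minimize this norm among densities of given variance~\cite{Ep}. Accordingly, after coloring the points independently, we let every line request a change of its type, in a way that flattens the distribution. Each point then adds up the requests of the lines through it and, with a small probability, switches to a color that serves them. A similar vote appears in the algorithm of Kim and Roche~\cite{KR} for the binary perceptron. As is customary in message passing, see e.g.~\cite{BM}, the request that a line sends to a point ignores that point's own color.

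\section{Statement of Results}\label{sec:results}

All asymptotic statements are for $n\to\infty$ and are uniform over the planes of order $n$.

\begin{theorem}[Main result]\label{thm:main}
For all sufficiently large $n$, every projective plane $\mathcal{P}$ of order $n$ has a legitimate coloring with six colors. Consequently, $\chi(\mathcal{P})\in\{5,6\}$.
\end{theorem}

\subsection{A Five-Coloring with Few Collisions}

The outcome of the first stage is the following.

\begin{theorem}\label{thm:five}
There is $\epsilon>0$ such that, for all sufficiently large $n$, every projective plane of order $n$ has a five-coloring with a color class $S$ for which:
\begin{enumerate}
\item\label{it:few} The number of collisions is at most $(|S|-\epsilon N)/2$.
\item\label{it:meet} Every line contains at least $\epsilon n$ points of $S$.
\item\label{it:small} No type is shared by more than $n^{3/4}$ lines.
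\end{enumerate}
\end{theorem}

\subsection{A Condition for Avoiding Hyperplanes}

Say that a set of linear forms \emph{involves} a variable if the variable has a non-zero coefficient in at least one of them.

\begin{lemma}\label{lem:hall}
Let $L_1,\ldots,L_k$ be complex linear forms such that, for every $j$, any $j$ of them involve at least $2j$ variables. Then some square-free monomial has a non-zero coefficient in $L_1L_2\cdots L_k$.
\end{lemma}

We will combine Lemma~\ref{lem:hall} with the following case of a theorem of Alon~\cite{Alon}.

\begin{CN}
If a polynomial of degree $k$ has a non-zero coefficient on a square-free monomial of degree $k$, then it is non-zero at some $0/1$ vector.
\end{CN}

\subsection{Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:five} and Lemma~\ref{lem:hall}}

Take the coloring of Theorem~\ref{thm:five}. Introduce a variable $z_p$ for each $p\in S$ and, for each collision $\{\ell,\ell'\}$, the form
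\[
\sum_{p\in\ell\cap S}z_p-\sum_{p\in\ell'\cap S}z_p\enspace .
\]
To verify the hypothesis of Lemma~\ref{lem:hall}, consider any $j$ collisions and let $t$ be the number of lines that take part in them. By property~\ref{it:small} we have $2j\le tn^{3/4}$. On each of the $t$ lines, all points of $S$ but at most one correspond to involved variables. There are three cases.
\begin{itemize}
\item If $t\le\epsilon n/2$, then by property~\ref{it:meet} each of the $t$ lines has at least $\epsilon n/2$ points of $S$ that lie on none of the others. So at least $t(\epsilon n/2-1)\ge tn^{3/4}\ge 2j$ variables are involved.
\item If $\epsilon n/2<t\le n^{9/8}$, the same count for $\lfloor\epsilon n/2\rfloor$ of the lines gives $\Omega(n^2)$ involved variables, while $2j\le n^{15/8}$.
\item If $t>n^{9/8}$, take $s=\lceil n^{9/8}\rceil$ of the lines and let $d_p$ be the number of them through $p$. Then $\sum_p d_p=s(n+1)$ and $\sum_p d_p^2=s(n+s)$. By Cauchy--Schwarz, these lines cover at least $s(n+1)^2/(n+s)=N-o(N)$ points. So at least $|S|-o(N)$ variables are involved, which exceeds $2j$ by property~\ref{it:few}.
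\end{itemize}
The product of the forms is homogeneous, so Lemma~\ref{lem:hall} and the Combinatorial Nullstellensatz give $z\in\{0,1\}^S$ at which no form vanishes. Recolor every $p$ with $z_p=1$ using a sixth color. Lines that collided now contain different numbers of points of that color, and lines that had different types still do. \qed

\section{Recoloring Points}\label{sec:recolor}

\subsection{Setup}

Let $\rho_1=3/7$ and $\rho_2=\cdots=\rho_5=1/7$. Take an orthogonal $5\times5$ matrix with first column $(\sqrt{\rho_i})_i$ and write its $i$-th row as $\sqrt{\rho_i}\,(1,e_i)$, where $e_i\in\R^4$. Then
\begin{equation}\label{eq:frame}
\sum_i\rho_ie_i=0\enspace,\qquad \sum_i\rho_ie_ie_i^{\top}=I\enspace,\qquad |e_i|^2=\frac{1}{\rho_i}-1\le6\enspace .
\end{equation}
We identify color $i$ with $e_i$. These vectors are affinely independent, so two lines collide iff their colors have the same sum. Taking the determinant of the matrix shows that the lattice $\Lambda$ generated by the differences $e_i-e_j$ has covolume
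\[
\nu=(\rho_1\cdots\rho_5)^{-1/2}=\sqrt{7^5/3}<74.85\enspace .
\]

Throughout, $G$ is a standard Gaussian vector in $\R^4$, $\gamma_C$ is the centered Gaussian density with covariance $C$, and $\varphi_X$ is the characteristic function of $X$. We call a function \emph{tame} if it is smooth and it and each of its derivatives are bounded. We fix $\sigma^2=77/300$.

\subsection{The Process}

The process is driven by two ingredients. A vector field $f$ specifies the request of a line. Functions $\theta_0,\ldots,\theta_5$ specify the response of a point to the sum of the requests that it receives.

\begin{lemma}\label{lem:rule}
There exist $a,b\in(0,1)$, an odd tame function $f:\R^4\to\R^4$, and tame functions $\theta_0,\ldots,\theta_5:\R^4\to[0,1]$ summing to $1$, with $\theta_1,\ldots,\theta_5$ bounded away from $0$, such that the following hold, where $\Theta=\sum_{i=1}^5\theta_ie_i$.
\begin{enumerate}
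\item[(a)] $\E[f(G)f(G)^\top]=I$ and $\E[Df(G)]=0$.
\item[(b)] $\E[\theta_i(G)]=(1-a)\rho_i$ for $1\le i\le5$, \ $\E[D\Theta(G)]=bI$, \ and \ $\Cov\,\Theta(G)\preceq(1-a^2-\sigma^2)I$.
\item[(c)] The vector $X=aG+bf(G)$ satisfies $\int_{\R^4}|\varphi_X(\xi)|^2\mathrm{e}^{-\sigma^2|\xi|^2}d\xi<0.9\,\pi^2$.
\end{enumerate}
\end{lemma}

\begin{definition}\label{def:process}
Fix $f$ and $\theta_0,\ldots,\theta_5$ as in Lemma~\ref{lem:rule}. The random five-coloring $x'$ is produced as follows.
\begin{enumerate}
\item Each point $p$ independently receives a color $x_p$, equal to $e_i$ with probability $\rho_i$.
\item For each line $m$ and each $p\in m$ let $Y_{p,m}=n^{-1/2}\sum_{r\in m\setminus\{p\}}x_r$. Write $\bar f=\E[f(Y_{p,m})]$ and let
\[
g_p=n^{-1/2}\sum_{m\ni p}\big(f(Y_{p,m})-\bar f\,\big)\enspace .
\]
\item Given $x$, each point $p$ independently sets $x'_p=e_i$ with probability $\theta_i(g_p)$, for $1\le i\le5$, and keeps $x'_p=x_p$ with the remaining probability $\theta_0(g_p)$.
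\end{enumerate}
\end{definition}

The lines through $p$ have no other point in common. Therefore, the terms of $g_p$ are independent of one another and of $x_p$. By the central limit theorem $Y_{p,m}$ converges in law to $G$. Hence $\bar f\to\E[f(G)]=0$ and, by (a) and the central limit theorem again, $g_p$ also converges in law to $G$.

The heart of the analysis is the following bound. For the independent coloring $x$, the corresponding probability is $(1+o(1))\nu/(16\pi^2n^2)$.

\begin{lemma}\label{lem:pair}
Two distinct lines collide in $x'$ with probability at most $(0.9+o(1))\,\nu/(16\pi^2n^2)$.
\end{lemma}

We will also need a standard local limit theorem, whose proof we include for completeness.

\begin{lemma}\label{lem:llt}
Fix $\eta>0$. Let $T=\pm y_1\pm\cdots\pm y_m$, where the signs are fixed, the $y_j\in\{e_1,\ldots,e_5\}$ are independent, and each $y_j$ takes each value with probability at least $\eta$. Then, uniformly over these choices and over $z$ in the coset of $\Lambda$ that contains $T$,
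\[
\Pr[T=z]=\nu\,\gamma_{\Cov T}(z-\E T)+o(m^{-2})=O(m^{-2})\enspace .
\]
\end{lemma}

\begin{proof}
Let $B$ be the Voronoi cell at $0$ of the lattice $\{\xi:\ip{\xi}{\Lambda}\subseteq2\pi\mathbb{Z}\}$. Fourier inversion gives $\Pr[T=z]=\nu(2\pi)^{-4}\int_B\varphi_{T-z}(\xi)\,d\xi$. For $\xi\in B$ and some $c=c(\eta)>0$,
\[
|\varphi_{y_j}(\xi)|^2\le1-\eta^2\sum_{i,i'}\big(1-\cos\ip{\xi}{e_i-e_{i'}}\big)\le1-c|\xi|^2\enspace .
\]
Moreover, all eigenvalues of $\Cov\,T$ are of order $m$. Thus, the region $|\xi|>m^{-2/5}$ contributes $o(m^{-2})$ both to our integral and to the inversion integral for $\gamma_{\Cov T}(z-\E T)$. On the remaining region, Taylor's theorem shows that the two integrands agree up to a factor $1+O(m|\xi|^3)=1+o(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:five} from Lemmas~\ref{lem:rule} and~\ref{lem:pair}}

Let $S=\{p:x'_p=e_1\}$ and let $K$ be the number of collisions in $x'$. By (b) we have $\E[\theta_0(G)]=a$, and so
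\[
\Pr[p\in S]=\rho_1\E[\theta_0(g_p)]+\E[\theta_1(g_p)]\to a\rho_1+(1-a)\rho_1=\frac37>0.4285\enspace .
\]
On the other hand, by Lemma~\ref{lem:pair}, for large $n$,
\[
2\,\E K\le\left(\frac{0.9\,\nu}{16\pi^2}+o(1)\right)N<0.4268\,N\enspace .
\]
So $|S|-2K$ has expectation at least $N/1000$. As it never exceeds $N$, it is at least $N/2000$ with probability at least $1/2000$. This gives property~\ref{it:few}. It remains to show that the other two properties hold with probability $1-o(1)$ when $\epsilon$ is small.

Given $x$, the colors $x'_p$ are independent and take each value with probability bounded away from $0$. Property~\ref{it:meet} therefore follows from the Chernoff bound and a union bound over the lines.

For property~\ref{it:small}, take three distinct lines. Each has at least $n-1$ points on neither of the other two. Condition on $x$ and on $x'_p$ for all $p$ except these private points of the second and third line. By Lemma~\ref{lem:llt}, each of these two lines matches the type of the first with probability $O(n^{-2})$, independently. So the expected number of triples of lines of equal type is $O(n^2)$. A type shared by more than $n^{3/4}$ lines would give $\Omega(n^{9/4})$ such triples, and Markov's inequality completes the proof. \qed

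\section{Proof of Lemma~\ref{lem:rule}}\label{sec:rule}

In Section~\ref{sec:target} we choose a flat target distribution and show that it is close to the Gaussian. This determines $a$, $b$ and $f$. In Section~\ref{sec:response} we show that the points can deliver the required displacement. Throughout, $R=|G|$.

\subsection{The Requests of the Lines}\label{sec:target}

Let $\chi_d$ denote the length of a standard Gaussian vector in $\R^d$. Writing $u=r^2/2$, we have
\[
\Pr[\chi_4>r]=(1+u)\mathrm{e}^{-u}\enspace,\qquad\Pr[\chi_6>r]=(1+u+u^2/2)\mathrm{e}^{-u}\enspace .
\]
Let $R^*$ be the increasing function of $R$ that has the law of $\chi_6$. We claim that
\begin{equation}\label{eq:shift}
R\le R^*\le R+1/2\enspace .
\end{equation}
The first inequality is immediate from the two formulas. For the second we need $\Pr[\chi_6>r+1/2]\le\Pr[\chi_4>r]$ for all $r\ge0$. Since $(r+1/2)^2/2=u+\delta$ with $\delta=r/2+1/8$, this follows from
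\begin{align*}
(1+u)\mathrm{e}^{\delta}-\left(1+(u+\delta)+\frac{(u+\delta)^2}{2}\right)
&\ge\frac{u\delta^2}{2}+(1+u)\left(\frac{\delta^3}{6}+\frac{\delta^4}{24}\right)-\frac{u^2}{2}\\
&\ge\frac{r^6+9r^5-40r^4+36r^3+9r^2}{768}\ \ge\ 0\enspace .
\end{align*}
Here the second inequality holds coefficient by coefficient as polynomials in $r$. The last holds because $9r^5+36r^3\ge36r^4$ and $r^6+9r^2\ge6r^4$.

We have $\E[R^*-R]=(\frac{15}{16}-\frac34)\sqrt{2\pi}<0.47$, so~\eqref{eq:shift} gives $\E[(R^*-R)^2]<0.235$. As $\E[R^2]=4$ and $\E[R^{*2}]=6$, it follows that $\E[RR^*]>4.8825$. Thus $c=\E[RR^*]/\sqrt{24}$ satisfies $0<1-c^2<0.00672$, where the first inequality holds because $R^*$ is not a multiple of $R$. Define
\[
s=0.74\enspace,\qquad\kappa^2=\frac{2s}{3}=\frac{37}{75}\enspace,\qquad X_0=\kappa R^*\,\frac{G}{R}\enspace,\qquad a=c\sqrt s\enspace,\qquad b=\sqrt{s-a^2}\enspace .
\]
Then
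\begin{equation}\label{eq:ab}
0.1397<1-a<0.143\enspace,\qquad0<b<0.0706\enspace,\qquad1-a^2-\sigma^2=b^2+\frac1{300}\enspace .
\end{equation}
By rotational symmetry, $\E[X_0X_0^\top]=sI$ and $\E[X_0G^\top]=aI$. Hence $X_0=aG+bf_0(G)$ for a radial vector field $f_0$ with $\E|f_0(G)|^2=4$ and $\E\ip{f_0(G)}{G}=0$.

The density of $X_0$ is proportional to $|y|^2\mathrm{e}^{-|y|^2/(2\kappa^2)}$, so $\varphi_{X_0}(\xi)=(1-\kappa^2|\xi|^2/4)\,\mathrm{e}^{-\kappa^2|\xi|^2/2}$. Since $\kappa^2+\sigma^2=3/4$, substituting $t=|\xi|^2$ gives
\begin{align}
\int_{\R^4}|\varphi_{X_0}(\xi)|^2\mathrm{e}^{-\sigma^2|\xi|^2}d\xi
&=\pi^2\int_0^\infty\left(1-\frac{\kappa^2t}{4}\right)^2\mathrm{e}^{-3t/4}\,t\,dt\nonumber\\
&=\pi^2\left(\frac{16}{9}-\frac{64}{27}\kappa^2+\frac{32}{27}\kappa^4\right)<0.897\,\pi^2\enspace .\label{eq:gain}
\end{align}

It remains to make $f_0$ tame. The fields $y\mapsto\psi(|y|)y$, with $\psi$ smooth and compactly supported in $(0,\infty)$, form a dense subspace of the radial fields in the Gaussian $L^2$ space. A dense subspace meets a closed hyperplane in a dense subset of that hyperplane. So we can approximate $f_0$ arbitrarily well by such a field $f$ with $\E\ip{f(G)}{G}=0$ and, after rescaling, $\E|f(G)|^2=4$. This $f$ is odd and tame. By rotational symmetry and Gaussian integration by parts, $\E[f(G)f(G)^\top]=I$ and $\E[Df(G)]=\E[f(G)G^\top]=0$, which is (a). If the approximation is close enough, (c) follows from~\eqref{eq:gain} by dominated convergence.

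\subsection{The Responses of the Points}\label{sec:response}

Let $\lambda=0.142$. For $1\le i\le5$ define
\[
\theta_i^*(y)=c_i+\lambda\rho_i\max\{\ip{e_i}{y},0\}\,\mathbf{1}_{|y|\le10}\enspace ,
\]
where the constant $c_i$ is chosen so that $\E[\theta^*_i(G)]=(1-a)\rho_i$. By~\eqref{eq:frame}, the second summand has expectation at most $\lambda\rho_i\sqrt{6/(2\pi)}<0.139\rho_i$, so $c_i>0$ by~\eqref{eq:ab}. Also, by~\eqref{eq:frame} and Cauchy--Schwarz,
\[
\sum_i\rho_i\max\{\ip{e_i}{y},0\}=\frac12\sum_i\rho_i|\ip{e_i}{y}|\le\frac{|y|}{2}\enspace ,
\]
so that $\sum_i\theta_i^*\le(1-a)+5\lambda<1$.

The function $\Theta^*=\sum_i\theta_i^*e_i$ has Gaussian mean zero, and
\[
\Theta^*(y)=\sum_ic_ie_i+\frac\lambda2\big(y+H(y)\big)\mathbf{1}_{|y|\le10}\enspace,\qquad\text{where }H(y)=\sum_i\rho_i|\ip{e_i}{y}|\,e_i\enspace .
\]
The function $H$ is even. It is also $1$-Lipschitz, since its derivative has the form $\sum_i\pm\rho_ie_ie_i^\top$. The effect of the cutoff is controlled by $\E[R^2\mathbf{1}_{R>10}]=4\Pr[\chi_6>10]<10^{-12}$.

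Consider the Hermite expansion of $\Theta^*$. Its part of degree one is $b_0y$, where $b_0=\frac{\lambda}{8}\E[R^2\mathbf{1}_{R\le10}]>0.0709>b$. For a unit vector $w$, the expansion of $\ip{w}{H}$ has only even degrees, so its variance is at most $\frac12\E|\nabla\ip{w}{H}(G)|^2\le\frac12$. Therefore, the part of $\ip{w}{\Theta^*}$ of degree at least two has $L^2$ norm at most $\lambda/\sqrt8+10^{-6}<300^{-1/2}$.

Finally, let $t=b/b_0\in(0,1)$ and put
\[
\theta_i(y)=\E\left[\theta_i^*\big(ty+\sqrt{1-t^2}\,G\big)\right]\quad(1\le i\le5)\enspace,\qquad\theta_0=1-\sum_{i=1}^5\theta_i\enspace .
\]
This smoothing produces tame functions, preserves Gaussian means and pointwise bounds, and multiplies the Hermite part of degree $j$ by $t^j$. Hence $\E[D\Theta(G)]=\E[\Theta(G)G^\top]=bI$ and $\Cov\,\Theta(G)\preceq(b^2+1/300)I$. In view of~\eqref{eq:ab}, this is (b). \qed

\section{Proof of Lemma~\ref{lem:pair}}\label{sec:pair}

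We will show that the recoloring affects the normalized color sum of a line in three ways. It applies the map $y\mapsto ay+bf(y)$, it adds Gaussian noise, and it adds a shift determined by the rest of the plane. We will not need to understand the shift, as our bound will hold for every value of it.

\subsection{Isolating the Two Lines}

Let $\ell$ and $\ell'$ be the two lines, and let $A=\ell\setminus\ell'$ and $A'=\ell'\setminus\ell$, so that $|A|=|A'|=n$. The lines collide iff $\sum_{p\in A}x'_p=\sum_{q\in A'}x'_q$. Let $\mathcal{F}$ be the $\sigma$-algebra generated by the colors $x_r$ with $r\notin A\cup A'$. Everything that we define and prove for $A$ has a symmetric counterpart for $A'$, which we mark with a prime.

For $p\in A$ and $q\in A'$, let $Z_{pq}$ be $n^{-1/2}$ times the sum of $x_r$ over the points $r\ne p,q$ of the line $pq$. Put
\[
Y=n^{-1/2}\sum_{p\in A}x_p\enspace,\qquad h_p=n^{-1/2}\sum_{q\in A'}\big(f(Z_{pq})-\bar f\,\big)\quad(p\in A)\enspace .
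\]
Both $Z_{pq}$ and $h_p$ are $\mathcal{F}$-measurable. The lines through $p\in A$ are $\ell$ and the lines $pq$ with $q\in A'$. Moreover, $Y_{p,\ell}=Y+O(n^{-1/2})$ and $Y_{p,pq}=Z_{pq}+n^{-1/2}x_q$. So, by Taylor's theorem,
\begin{equation}\label{eq:expand}
g_p-h_p=\frac{f(Y)}{\sqrt n}+\frac1n\sum_{q\in A'}Df(Z_{pq})x_q+\frac{1}{2n^{3/2}}\sum_{q\in A'}D^2f(Z_{pq})[x_q,x_q]+o(n^{-1/2})\enspace ,
\end{equation}
where the error bound is deterministic. Given $\mathcal{F}$, the $x_q$ are independent with mean zero. Hence
\begin{equation}\label{eq:close}
\E|g_p-h_p|^2=O(1/n)\enspace .
\end{equation}

\subsection{Two Averaging Lemmas}

\begin{lemma}\label{lem:norm}
Let $u$ be a first or second partial derivative of a coordinate of $f$. The operator norm of the $n\times n$ matrix $U=(u(Z_{pq}))_{p\in A,\,q\in A'}$ satisfies $\E\|U\|^2=o(n^2)$.
\end{lemma}

\begin{proof}
We have $\E[u(G)]=0$. For first derivatives this is (a), and for second derivatives it holds because $f$ is odd. Now
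\[
\|U\|^4\le\mathrm{tr}\big((UU^\top)^2\big)=\sum_{p,\tilde p\in A}\ \sum_{q,\tilde q\in A'}u(Z_{pq})\,u(Z_{p\tilde q})\,u(Z_{\tilde pq})\,u(Z_{\tilde p\tilde q})\enspace .
\]
All but $O(n^3)$ of the terms concern four distinct lines. In such a term, omitting the pairwise intersection points from the four sums changes each sum by $O(n^{-1/2})$ and makes them independent. By the central limit theorem, the expectation of the term is $(\E[u(G)])^4+o(1)=o(1)$. So $\E\|U\|^4=o(n^4)$.
\end{proof}

Let $e$ denote a random color, equal to $e_i$ with probability $\rho_i$ and independent of $G$.

\begin{lemma}\label{lem:lln}
If $\psi(e_i,\cdot)$ is tame for every $i$, then $\frac1n\sum_{p\in A}\psi(x_p,h_p)\to\E[\psi(e,G)]$ in probability. The same holds with $g_p$ in place of $h_p$.
\end{lemma}

\begin{proof}
The second claim follows from the first by~\eqref{eq:close}. Given $\mathcal{F}$, the terms $\psi(x_p,h_p)$ are independent and bounded, so we may replace them by their conditional means. It thus suffices to treat $\Psi=\frac1n\sum_{p\in A}\psi(h_p)$ for a tame real function $\psi$ of one vector. By~\eqref{eq:close} we have $\E\Psi\to\E[\psi(G)]$, and we will show that $\Var\,\Psi\to0$.

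The quantity $\Psi$ depends only on the colors $x_r$ with $r\notin\ell\cup\ell'$. Suppose that one such $x_r$ changes by $\Delta$. For each $p\in A$ exactly one of the lines $pq$, $q\in A'$, contains $r$, and $h_p$ changes by $n^{-1}Df(Z_{pq})\Delta+O(n^{-3/2})$. Assign to each line $m=pq$ the row vector $w_m=D\psi(h_p)Df(Z_{pq})$, and assign $w_m=0$ to the lines through $\ell\cap\ell'$. Then $\Psi$ changes by $n^{-2}\sum_{m\ni r}w_m\Delta+O(n^{-3/2})$. By the Efron--Stein inequality (see~\cite{BLM}), $\Var\,\Psi$ is at most the sum over $r$ of the expected squared change caused by resampling $x_r$. Since any two lines share exactly one point, this gives
\[
\Var\,\Psi\le O(n^{-4})\,\E\sum_r\Big|\sum_{m\ni r}w_m\Big|^2+O(1/n)
=O(n^{-4})\,\E\left[n\sum_m|w_m|^2+\Big|\sum_mw_m\Big|^2\right]+O(1/n)\enspace ,
\]
where $r$ ranges over all points. The first term in the brackets is $O(n^3)$. Each coordinate of $\sum_mw_m$ is a sum of four expressions $v^\top U\mathbf{1}$, where $v$ has bounded entries and $U$ is as in Lemma~\ref{lem:norm}. So the second term has expectation $o(n^4)$.
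\end{proof}

\subsection{The Conditional Mean}

Given $x$, the mean of $x'_p$ is $\mu(x_p,g_p)$, where $\mu(z,y)=\theta_0(y)z+\Theta(y)$. Let
\[
W=n^{-1/2}\sum_{p\in A}\mu(x_p,g_p)\enspace ,
\]
and let $M_p$ be the derivative of $\mu$ in its second argument at $(x_p,h_p)$. We write $o_P(1)$ for a term that tends to $0$ in probability. By Taylor's theorem and~\eqref{eq:close},
\[
W=n^{-1/2}\sum_{p\in A}\mu(x_p,h_p)+n^{-1/2}\sum_{p\in A}M_p(g_p-h_p)+o_P(1)\enspace .
\]
We substitute~\eqref{eq:expand} into the second sum. Its error term contributes $o(1)$, and its three main terms contribute as follows.
\begin{itemize}
\item The first gives $\big(\frac1n\sum_pM_p\big)f(Y)$. As $\E[e]=0$, Lemma~\ref{lem:lln} and (b) show that this is $bf(Y)+o_P(1)$.
\item The second gives $n^{-3/2}\sum_q\big(\sum_pM_pDf(Z_{pq})\big)x_q$. The $x_q$, $q\in A'$, are independent of their coefficients, and the $M_p$ are bounded. So, by Lemma~\ref{lem:norm}, the expected squared length of this vector is
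\[
O(n^{-3})\,\E\sum_{q}\Big\|\sum_pM_pDf(Z_{pq})\Big\|^2=O(n^{-3})\cdot n\cdot o(n^2)=o(1)\enspace .
\]
\item The third gives $\frac12n^{-2}\sum_{p,q}M_pD^2f(Z_{pq})[x_q,x_q]$. Each coordinate of this vector is a sum of boundedly many expressions $n^{-2}v^\top Uw$, where $v$ and $w$ have bounded entries and $U$ is as in Lemma~\ref{lem:norm}. Each of these is $O(\|U\|/n)=o_P(1)$.
\end{itemize}
We conclude that $W=T+V+o_P(1)$, where
\[
T=n^{-1/2}\sum_{p\in A}\Theta(h_p)\enspace,\qquad V=aY+bf(Y)+n^{-1/2}\sum_{p\in A}\big(\theta_0(h_p)-a\big)x_p\enspace .
\]

The vector $T$ is $\mathcal{F}$-measurable. To describe $V$, let $\tau^2=\Var\,\theta_0(G)$. Given $\mathcal{F}$, the vectors $(x_p,(\theta_0(h_p)-a)x_p)\in\R^8$, $p\in A$, are independent, bounded and centered. By Lemma~\ref{lem:lln}, their average covariance tends in probability to $\mathrm{diag}(I,\tau^2I)$. So, by the central limit theorem, the conditional law of $V$ tends in probability, in the bounded-Lipschitz metric, to the law of $X+\tau\widetilde G$. Here $X$ is as in (c) and $\widetilde G$ is an independent standard Gaussian vector. The same holds for $V'$, and $V$ and $V'$ are independent given $\mathcal{F}$.

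\subsection{The Collision Probability}

Let $C=\frac1n\sum_{p\in A\cup A'}\Cov(x'_p\mid x)$. The eigenvalues of $C$ are bounded away from $0$ and $\infty$, and Lemma~\ref{lem:llt} gives
\begin{equation}\label{eq:cond}
n^2\Pr[\ell,\ell'\text{ collide}\mid x]=\nu\,\gamma_C(W-W')+o(1)\enspace .
\end{equation}
By Lemma~\ref{lem:lln}, $C\to2\Sigma$ in probability, where $\Sigma$ is the expected conditional covariance of the new color of a point with old color $e$ and total request $G$. By (b), this new color is again distributed according to $\rho$, so its covariance is $I$. By the law of total covariance,
\[
\Sigma=I-\Cov\,\mu(e,G)=I-(a^2+\tau^2)I-\Cov\,\Theta(G)\enspace .
\]
Thus (b) yields $\Sigma+\tau^2I\succeq\sigma^2I$.

We now take expectations in~\eqref{eq:cond}, conditioning first on $\mathcal{F}$, which fixes $T-T'$. The translates of $\gamma_{2\Sigma}$ are uniformly bounded and uniformly Lipschitz. So, with $(X',\widetilde G')$ an independent copy of $(X,\widetilde G)$,
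\begin{align*}
n^2\Pr[\ell,\ell'\text{ collide}]
&=\nu\,\E\big[\gamma_{2\Sigma}(T-T'+V-V')\big]+o(1)\\
&\le\nu\sup_{z\in\R^4}\E\big[\gamma_{2\Sigma}(z+X-X'+\tau\widetilde G-\tau\widetilde G')\big]+o(1)\\
&\le\frac{\nu}{(2\pi)^4}\int_{\R^4}|\varphi_X(\xi)|^2\,\mathrm{e}^{-\xi^\top(\Sigma+\tau^2I)\xi}\,d\xi+o(1)\enspace ,
\end{align*}
where the last step is Fourier inversion. By (c), the integral is less than $0.9\,\pi^2$, which proves the lemma. \qed

\section{Proof of Lemma~\ref{lem:hall}}\label{sec:hall}

We will express a coefficient as the integral of a differential form, and show that this form is cohomologous to one whose integral is plainly non-zero.

\subsection{Background}

Consider finitely many hyperplanes in the complex projective space $\mathbb{P}^d$, and let $U$ be the complement of their union. A \emph{flat} is a non-empty intersection of one or more of them. Let $X$ be obtained by blowing up the (strict transforms of the) flats in order of increasing dimension. We use the following known facts. For the first see~\cite{DP,ESV}. The second follows from theorems of Brieskorn~\cite{Br} and Deligne~\cite{De}, see~\cite[Section~2]{ESV}.

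\begin{models}\leavevmode
\begin{enumerate}
\item $X$ is a smooth projective variety, and $D=X\setminus U$ is a divisor with simple normal crossings that has one component $D_F$ for each flat $F$. Near a general point of $D_F$, the variety $X$ is the blow-up of $\mathbb{P}^d$ along $F$.
\item The sheaves of forms with logarithmic poles along $D$ satisfy $H^j(X,\Omega^i_X(\log D))=0$ for all $i\ge0$ and $j>0$.
\end{enumerate}
\end{models}

For an integer vector $c=(c_F)$ indexed by the flats, consider the complex of sheaves of meromorphic forms
\[
K^\bullet(c)=\Omega_X^\bullet(\log D)\Big(-\sum_Fc_FD_F\Big)\enspace ,
\]
with the exterior derivative as differential. The next observation is also standard, see~\cite{EV}.

\begin{lemma}\label{lem:twist}
Suppose that $c_F\neq0$ and that $c^+$ is obtained from $c$ by increasing $c_F$ by one. Then the inclusion $K^\bullet(c^+)\subseteq K^\bullet(c)$ is a quasi-isomorphism.
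\end{lemma}

\begin{proof}
The quotient complex is supported on $D_F$. Near a point of $D_F$, choose coordinates $y_1,\ldots,y_d$ in which $D$ is a union of coordinate hyperplanes and $D_F=\{y_1=0\}$. Contraction $\iota$ with the vector field $y_1\partial/\partial y_1$ preserves both complexes. The Lie derivative $d\iota+\iota d$ acts on the quotient as multiplication by $c_F\ne0$. So the quotient is acyclic.
\end{proof}

\subsection{Finding a Square-Free Monomial}

We may assume that $k\ge1$. By Hall's theorem, we can assign to each form two of its variables so that no variable is assigned twice. Set all other variables to zero, and call the remaining ones $z_1,\ldots,z_{2k}$. The hypothesis of the lemma still holds, and any monomial of the new product $\Pi=L_1\cdots L_k$ occurs in the original one.

Let $d=2k-1$, and take the arrangement in $\mathbb{P}^d$ that consists of the hyperplanes $L_j=0$ and the coordinate hyperplanes. Consider the rational function and the $d$-form
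\[
\Phi=\frac{\Pi^2}{z_1\cdots z_{2k}}\enspace,\qquad\omega=d\log\frac{z_2}{z_1}\wedge\cdots\wedge d\log\frac{z_{2k}}{z_1}\enspace .
\]
For a flat $F$, let $s_F$ be the number of forms $L_j$, and $t_F$ the number of variables, that vanish on $F$. Along $D_F$, the function $\Phi$ has order $w_F=2s_F-t_F$. The form $\omega$ has order $\mathrm{codim}\,F-1-t_F\ge-1$ along $D_F$, with equality iff $F$ is an intersection of coordinate hyperplanes. In that case, the $s_F$ forms that vanish on $F$ involve only the $t_F$ variables that vanish on $F$, so the hypothesis gives $w_F\le0$. In other words,
\begin{equation}\label{eq:nopole}
w_F>0\quad\Longrightarrow\quad\omega\text{ has no pole along }D_F\enspace .
\end{equation}

Let $c_F=\min\{w_F,1\}$. The sections of $K^d(c)$ are the $d$-forms that are holomorphic on $U$ and have order at least $c_F-1$ along each $D_F$. So, by~\eqref{eq:nopole}, $\omega$ is a global section of $K^d(c)$. Being of top degree, it defines a class in the hypercohomology group $\mathbb{H}^d(X,K^\bullet(c))$.

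We can pass from $c$ to $w$ by repeatedly increasing a positive entry by one. So Lemma~\ref{lem:twist} shows that the inclusion induces an isomorphism $\mathbb{H}^d(X,K^\bullet(w))\to\mathbb{H}^d(X,K^\bullet(c))$. Now $K^i(w)=\Phi\cdot\Omega_X^i(\log D)$ is isomorphic to $\Omega_X^i(\log D)$ as a sheaf, and hence has no higher cohomology. Therefore, every class in $\mathbb{H}^d(X,K^\bullet(w))$ is represented by a global section of $K^d(w)$. Restricting to $U$, we obtain a global section $\eta$ of $\Omega^d_X(\log D)$ such that $\omega$ and $\Phi\eta$ have the same class in $H^d(U,\mathbb{C})$.

Viewed on $\mathbb{P}^d$, the form $\eta$ has at most simple poles, all along hyperplanes of the arrangement. So $\eta=(g/\Pi)\,\omega$ for a homogeneous polynomial $g$ of degree $k$, and
\[
\Phi\eta=\frac{g\,\Pi}{z_1\cdots z_{2k}}\,\omega\enspace .
\]
Let $\Gamma$ be the real torus on which $|z_i/z_1|=M^{i-1}$ for all $i$. If $M$ is large, one term of each $L_j$ dominates the others on $\Gamma$, so $\Gamma$ is a $d$-cycle in $U$. Hence
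\[
1=\frac{1}{(2\pi\ii)^d}\int_\Gamma\omega=\frac{1}{(2\pi\ii)^d}\int_\Gamma\frac{g\,\Pi}{z_1\cdots z_{2k}}\,\omega\enspace .
\]
The right-hand side is the coefficient of $z_1\cdots z_{2k}$ in $g\,\Pi$. As it is non-zero, some monomial of $\Pi$ divides $z_1\cdots z_{2k}$, and this monomial is square-free. \qed

\begin{remark}
The five-coloring of Definition~\ref{def:process} is given by an explicit random process. In contrast, the argument above only shows that a suitable sixth color class exists. It does not give an efficient way to find one.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Alon} N.~Alon. Combinatorial Nullstellensatz. \emph{Combin. Probab. Comput.}, 8:7--29, 1999.

\bibitem{AF89} N.~Alon and Z.~F\"uredi. Legitimate colorings of projective planes. \emph{Graphs Combin.}, 5:95--106, 1989.

\bibitem{AF93} N.~Alon and Z.~F\"uredi. Covering the cube by affine hyperplanes. \emph{European J. Combin.}, 14:79--83, 1993.

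\bibitem{BM} M.~Bayati and A.~Montanari. The dynamics of message passing on dense graphs, with applications to compressed sensing. \emph{IEEE Trans. Inform. Theory}, 57:764--785, 2011.

\bibitem{BLM} S.~Boucheron, G.~Lugosi, and P.~Massart. \emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}. Oxford University Press, 2013.

\bibitem{Br} E.~Brieskorn. Sur les groupes de tresses. In \emph{S\'eminaire Bourbaki 1971/72}, Lecture Notes in Math. 317, pages 21--44. Springer, 1973.

\bibitem{DP} C.~De Concini and C.~Procesi. Wonderful models of subspace arrangements. \emph{Selecta Math.}, 1:459--494, 1995.

\bibitem{De} P.~Deligne. Th\'eorie de Hodge, II. \emph{Publ. Math. IH\'ES}, 40:5--57, 1971.

\bibitem{Ep} V.~A. Epanechnikov. Non-parametric estimation of a multivariate probability density. \emph{Theory Probab. Appl.}, 14:153--158, 1969.

\bibitem{ESV} H.~Esnault, V.~Schechtman, and E.~Viehweg. Cohomology of local systems on the complement of hyperplanes. \emph{Invent. Math.}, 109:557--561, 1992.

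\bibitem{EV} H.~Esnault and E.~Viehweg. \emph{Lectures on Vanishing Theorems}. DMV Seminar 20. Birkh\"auser, 1992.

\bibitem{IKV} P.~Ivanisvili, O.~Klein, and R.~Vershynin. Covering the hypercube, the uncertainty principle, and an interpolation formula. arXiv preprint, 2023.

\bibitem{KR} J.~H. Kim and J.~R. Roche. Covering cubes by random half cubes, with applications to binary neural networks. \emph{J. Comput. System Sci.}, 56:223--252, 1998.

\bibitem{LR} N.~Linial and J.~Radhakrishnan. Essential covers of the cube by hyperplanes. \emph{J. Combin. Theory Ser. A}, 109:331--338, 2005.

\bibitem{SX} L.~Sauermann and Z.~Xu. Nondegenerate hyperplane covers. arXiv preprint, 2025.

\end{thebibliography}

\end{document}
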